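\documentclass[aps,prd,onecolumn,nofootinbib,amssymb]{revtex4}
\usepackage{amsmath,amssymb}
\def\cF{{\cal F}}
\def\cL{{\cal L}}
\def\cT{{\cal T}}
\def\cS{{\cal S}}
\def\cD{{\cal D}}
\def\bx{{\bf x}}
\def\bP{{\bf P}}
\def\bp{{\bf p}}
\def\ord{{\rm ord}\,}

\begin{document}

\title{$f(R)$ scalar-tensor cosmology by Noether symmetries of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all conserved charges that are polynomial in the velocities, of any degree, for $f(R)$ scalar-tensor cosmologies with an admissible vacuum. The admissible vacua are the Minkowski vacua with massive scalars, the de Sitter vacua with masses $m^2>2H^2$, and all (anti-)de Sitter vacua with nonresonant masses. For any spatial curvature, the charges are either constants or polynomials in one angular momentum. The bound $2H^2$ is sharp. Among the theories $\phi^2f(R)$ with such a vacuum, exactly one family has a symmetry, and we give its functions $f(R)$, $\omega(\phi)$ and $V(\phi)$ explicitly.
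\end{abstract}

\maketitle

\section{Introduction}

The observed acceleration of the cosmic expansion \cite{SN} may be due to dark energy or to a departure from Einstein gravity. Two much studied departures are $f(R)$ gravity \cite{fR} and nonminimally coupled scalar fields of Brans-Dicke type \cite{BD}. Both contain free functions. The Noether symmetry approach \cite{CRRS,CDF} selects these functions by requiring the cosmological Lagrangian to have a symmetry. Darabi and Asgharinya \cite{DA} applied it to the combined theory $\phi^2f(R)$, with a Brans-Dicke function $\omega(\phi)$ and a potential $V(\phi)$. They obtained one candidate point symmetry, subject to a condition linking $f$, $V$ and the scale factor, and studied it in special cases. They did not determine which theories have a symmetry.

Point symmetries have also been studied for $f(R)$, scalar-tensor and $f(R,\phi,X)$ cosmologies \cite{point}, and classified for two-field models \cite{ABL,GGLP}. Fixing the lapse is known to hide some symmetries \cite{CDT}. Quadratic charges were treated in Refs.~\cite{contact,quad}, and integrable $R^2$ models with a scalar field were found in Ref.~\cite{IV}. These classifications concern charges of degree one or two in the velocities. Differential Galois theory reaches beyond polynomial charges, and has been applied to single-field models with specific potentials \cite{MPSS}. We know of no classification in all degrees for $f(R)$ gravity coupled to a scalar field with arbitrary functions.

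Here we give one for every analytic theory $\cF(R,\psi)$ that has an admissible vacuum, in the sense of the abstract. The only possible symmetry is a rotation of the field space about the vacuum. For the action of Ref.~\cite{DA}, we show that this rotation exists for exactly one family of functions $f$, $\omega$ and $V$.

The proof compares two ends of a charge. Its highest part in the velocities is a conformal Killing tensor of a flat space, and hence a polynomial \cite{Eastwood}. Its lowest Taylor term at the vacuum is a charge of the linearized motion, an idea taken from Ziglin and Yoshida \cite{ZY}. The two ends give opposite inequalities on the scaling weight of the charge.

Sec.~\ref{s2} presents the Lagrangian and the admissible vacua, and Sec.~\ref{s3} formulates the symmetry condition in arbitrary degree. Sec.~\ref{s4} solves this condition (Theorem 1), and Sec.~\ref{s5} finds the resulting models (Theorem 2). Sec.~\ref{s6} contains the conclusions.

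\section{Cosmology from $f(R)$ scalar-tensor theories}
\label{s2}

In signature $(-+++)$, the action of Ref.~\cite{DA} is
\begin{equation}\label{DAaction}
{\cal A}=\int d^4x\sqrt{-g}\,\left[\phi^2f(R)-4\omega(\phi)\nabla_\mu\phi\nabla^\mu\phi-V(\phi)\right].
\end{equation}
We take $\omega>0$ and define $\psi$ by $6\,d\psi^2=4\omega\,d\phi^2$. Then (\ref{DAaction}) is the case $\cF=G(\psi)f(R)-V$, with $G=\phi^2$, of
\begin{equation}\label{action}
{\cal A}=\int d^4x\sqrt{-g}\,\left[\cF(R,\psi)-6\nabla_\mu\psi\nabla^\mu\psi\right].
\end{equation}
Throughout, $\cF$ is real analytic on a connected domain where $F:=\cF_R>0$ and $\cF_{RR}\neq0$. Its Legendre transform $U(F,\psi)=RF-\cF$ satisfies $U_F=R$ and $U_\psi=-\cF_\psi$.

We allow finitely many perfect fluids with densities $\rho_ia^{-3\gamma_i}$, where $\rho_i$ and $\gamma_i>0$ are fixed constants. The point-like FRW Lagrangian of Ref.~\cite{DA}, with these fluids added, becomes
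\begin{equation}\label{L}
\cL=-6aF\dot a^2-6a^2\dot a\dot F+6a^3\dot\psi^2+6kaF-a^3U-\sum_i\rho_ia^{3-3\gamma_i}.
\end{equation}
The Friedmann equation is the constraint $E_\cL=0$ on its energy function.

A \emph{vacuum} is a point $(R_0,\psi_0)$ at which $R\cF_R=2\cF$ and $\cF_\psi=0$. Equivalently, it is a critical point of the Einstein-frame potential $U/F^2$. We set $H^2=R_0/12$. The squared masses $m_1^2$ and $m_2^2$ of the two scalar modes are the eigenvalues of
\begin{equation}\label{mass}
{\cal M}=\begin{pmatrix}\frac13(FU_{FF}-R)&\frac16\sqrt F\,U_{F\psi}\\[1mm]
\frac16\sqrt F\,U_{F\psi}&\frac1{12}U_{\psi\psi}\end{pmatrix},
\end{equation}
where $U_{FF}=1/\cF_{RR}$, $U_{F\psi}=-\cF_{R\psi}/\cF_{RR}$ and $U_{\psi\psi}=\cF_{R\psi}^2/\cF_{RR}-\cF_{\psi\psi}$. For $R_0\ne0$ we also put $\mu_i=(9/4-m_i^2/H^2)^{1/2}$.

We call the vacuum \emph{admissible} if one of the following holds:
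\begin{itemize}
\item[(a)] $R_0=0$ and $m_1^2,m_2^2>0$;
\item[(b)] $R_0>0$ and $m_1^2,m_2^2>2H^2$;
\item[(c)] $R_0\neq0$, and no combination $c_1\mu_1+c_2\mu_2$ with integers $c_1,c_2$ is a nonzero rational number.
\end{itemize}
At $R_0=0$, condition (a) says simply that $\cF_{RR}>0>\cF_{\psi\psi}$. Condition (c) allows unstable vacua, and it fails only on countably many curves in the plane of the ratios $m_i^2/H^2$. An admissible vacuum has no massless mode, since $m_i=0$ gives $\mu_i=3/2$.

By shifting $\psi$, and by rescaling $\psi$ and the action, we place the vacuum at $F=1$, $\psi=0$. The field space of such theories is known to be hyperbolic \cite{KLT}, and flat coordinates for the minisuperspace are also known \cite{KL,GGLP}. We use
\begin{equation}\label{coords}
z=\frac a2(F+\psi^2+1),\qquad x_1=\frac a2(F+\psi^2-1),\qquad x_2=a\psi ,
\end{equation}
so that $a=z-x_1$ and $z^2-\bx^2=a^2F$. The vacuum is the ray $\bx=0$.

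Let $P_0$ and $\bP$ be the derivatives of $z$ and $\bx$ with respect to the conformal time $\eta$, where $dt=a\,d\eta$. Substitution in (\ref{L}) gives
\begin{equation}\label{flatL}
\cL\,dt=12\left[\tfrac12(\bP^2-P_0^2)-W\right]d\eta,\qquad
W=Q-\frac k2(z^2-\bx^2)+\frac1{12}\sum_i\rho_ia^{4-3\gamma_i},
\end{equation}
with $Q=a^4U/12$. The field equations are therefore
\begin{equation}\label{eom}
\frac{dP_0}{d\eta}=W_z,\qquad \frac{d\bP}{d\eta}=-W_{\bx},\qquad P_0^2=\bP^2+2W .
\end{equation}

The function $Q$ is homogeneous of degree four, and every other term of $W$ is homogeneous of lower degree. Write $Q=z^4q(\chi)$ with $\chi=\bx/z$, so that $q=(1-\chi^2)^2U/(12F^2)$. At the origin, $q=H^2/2$, the gradient of $q$ vanishes, and its Hessian is ${\cal M}-2H^2$. Thus, in suitably rotated axes,
\begin{equation}\label{q}
q=\tfrac12H^2+\tfrac12\left(\sigma_1\chi_1^2+\sigma_2\chi_2^2\right)+O(|\chi|^3),\qquad \sigma_i=m_i^2-2H^2 .
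\end{equation}

The angular momentum about the vacuum ray is
\begin{equation}\label{J}
J=x_1P_2-x_2P_1=\tfrac12a^3\left[(F-1-\psi^2)\dot\psi-\psi\dot F\right].
\end{equation}
It is conserved when $W$ is invariant under rotations of $\bx$; compare Ref.~\cite{GGLP}. The term $Q$ is invariant exactly when
\begin{equation}\label{rot}
U=F^2\,y(s),\qquad s=\frac{F+\psi^2+1}{2\sqrt F}=(1-\chi^2)^{-1/2},
\end{equation}
for some function $y$ analytic at $s=1$.

\section{Noether symmetry approach in arbitrary degree}
\label{s3}

By a \emph{charge} we mean a time-independent function that is polynomial in the velocities and constant along all solutions with $E_\cL=0$. Its coefficients need only be smooth on some connected open set of configuration space, and they may be complex. Charges that agree on the constraint surface are identified.

This notion does not depend on the lapse. It includes the charges of vector fields ${\bf X}$ with $L_{\bf X}\cL=0$, as in Ref.~\cite{DA}. It also includes those of conditional and contact symmetries \cite{CDT,contact}, and their analogues of higher degree.

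Using the constraint to remove $P_0^2$, we write a charge as $I=A+P_0B$, with $A$ and $B$ polynomial in $\bP$. This form is unique, because $\bP^2+2W$ is not the square of a rational function of $\bP$. By (\ref{eom}), $dI/d\eta=\cT I+\cS_WI$, where
\begin{align}
\cT I&=\bP\cdot\partial_\bx A+\bP^2B_z+P_0\left(A_z+\bP\cdot\partial_\bx B\right),\\
\cS_WI&=2WB_z+W_zB-W_\bx\cdot\partial_\bP A-P_0\,W_\bx\cdot\partial_\bP B .
\end{align}
Let $I_j=A_j+P_0B_{j-1}$ be the part of degree $j$ in the velocities, with $I_j=0$ for $j<0$. The largest $j$ with $I_j\ne0$ is the \emph{degree} $n$ of $I$. The symmetry condition is the chain of equations
\begin{equation}\label{chain}
\cT I_j+\cS_WI_{j+2}=0\qquad\mbox{for all }j .
\end{equation}

We need three lemmas. The first contains the known fact that conformal Killing tensors of flat three-dimensional space are polynomials \cite{Eastwood}.

\medskip\noindent{\bf Lemma 1.} {\it Each derivative of order $2j+1$ of a coefficient of $I_j$ is a constant linear combination of derivatives of the coefficients of $\cT I_j$. In particular, if $\cT I_j=0$, these coefficients are polynomials in $z$ and $\bx$.}

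\smallskip\noindent{\it Proof.} Evaluate $I_j$ on the null vector $P(e)=(1+e^2,1-e^2,2e)$. The result $K(e)$ is a polynomial in $e$ of degree at most $2j$, and it determines the coefficients of $I_j$ linearly. Let $D_e$ be the derivative along the constant vector $P(e)$. Then $D_eK(e)$ is the value of $\cT I_j$ on $P(e)$.

For distinct $e_1,\dots,e_{2j+1}$, Lagrange interpolation writes each coefficient of $I_j$ as a combination of the $K(e_i)$. Applying $D_{e_1}\cdots D_{e_{2j+1}}$ therefore gives a combination of derivatives of $\cT I_j$. Since the vectors $P(e)$ span $\mathbb R^3$, such products span all derivatives of order $2j+1$. By continuity, the products with distinct $e_i$ already do so. \hfill$\square$

\medskip
Next we introduce the scale-invariant velocities and the scaling operator,
\begin{equation}
\bp=\bP/z^2,\qquad h=P_0/z^2,\qquad \Delta=z\,\partial_z\big|_{\chi,\bp,h}.
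\end{equation}
We say that a term $z^w(\ln z)^r\Phi(\chi,\bp,h)$ has \emph{weight} $w$. For example, $J=z^3\ell$ has weight 3, where $\ell=\chi_1p_2-\chi_2p_1$. The operator $\cT$ raises weights by 1. A term of $W$ that is homogeneous of degree $e$ gives a term of $\cS_W$ that raises weights by $e-3$.

\medskip\noindent{\bf Lemma 2.} {\it Every charge continues analytically to a neighbourhood of the vacuum ray. There it is a finite sum of terms $z^w(\ln z)^r\Phi(\chi,\bp,h)$, with $w\in\mathbb C$ and $\Phi$ analytic in $\chi$.}

\smallskip\noindent{\it Proof.} We use descending induction on $j$. The parts $I_n$ and $I_{n-1}$ are polynomials by Lemma 1. Suppose $I_{j+2}$ is analytic and continues along every path in the domain. By (\ref{chain}) and Lemma 1, the same holds for all derivatives of $I_j$ of order $2j+1$. By integration, it holds for $I_j$.

If $I_{j+2}$ is a finite sum of the stated kind, then $\Pi(\Delta)\cS_WI_{j+2}=0$ for some nonzero polynomial $\Pi$. Hence $\cT\,\Pi(\Delta+1)I_j=0$, and $\Pi(\Delta+1)I_j$ is a polynomial by Lemma 1. So $I_j$ is annihilated by a nonzero polynomial in $\Delta$, which gives the stated form. \hfill$\square$

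\medskip\noindent{\bf Lemma 3.} {\it Let $D=\bP\cdot\partial_\bx$. Let $u\ne0$ be a polynomial, homogeneous of degree $r$ in $\bx$ and of degree $b$ in $\bP$.

{\rm(i)} If $Du=0$, then $r\le b$. If moreover $r=b$, then $u$ is a constant multiple of $J^r$.

{\rm(ii)} If $Du=J^j\Gamma(\bx)$ for a polynomial $\Gamma$, then $Du=0$.}

\smallskip\noindent{\it Proof.} (i) The polynomial $u$ is unchanged by $\bx\to\bx-(x_1/P_1)\bP=(0,-J/P_1)$. Hence $P_1^ru$ equals $J^r$ times a polynomial in $\bP$. So $J^r$ divides $u$, and both claims follow.

(ii) Give the monomials the Hermitian product in which they are orthogonal and $\|x^\alpha P^\beta\|^2=\alpha!\,\beta!$. The adjoint of $D$ is then $D^*=\bx\cdot\partial_\bP$, which annihilates $J$ and $\Gamma$. Therefore $\|Du\|^2=\langle u,D^*Du\rangle=0$. \hfill$\square$

\section{Noether symmetries in $f(R)$ scalar-tensor cosmology}
\label{s4}

Assume from now on that the vacuum is admissible. We first take $W=Q$, which describes a flat universe without matter, and prove the following statement by induction on the degree.

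\medskip\noindent$(*)$ {\it If $Q$ is rotation invariant, every charge is a polynomial in $J$. Otherwise every charge is constant.}

\medskip
In degree zero this follows at once from $\cT I_0=0$. Let $I$ have degree $n\geq1$. The chain (\ref{chain}) links only degrees of equal parity, and $\cT+\cS_Q$ raises all weights by 1. We may therefore assume that $I$ has a single weight $w$ and contains only the degrees $n,n-2,\dots$. By Lemma 1, the coefficients of $I_n$ are homogeneous polynomials in $(z,\bx)$ of some degree $d$, and
\begin{equation}
w=2n+d .
\end{equation}

The charge $(\Delta-w)I$ has weight $w$ and degree less than $n$. By induction it equals $cJ^j$. Here either $c=0$, or else $J$ is conserved, $3j=w$ and $j<n$. Hence
\begin{equation}
I=z^w\left(\Phi+c\,\ell^j\ln z\right),\qquad \Phi=A(\chi,\bp)+hB(\chi,\bp),
\end{equation}
where $A$ and $B$ are now evaluated at $z=1$.

In the time $\tau$ defined by $d\tau=z\,d\eta$, Eqs.~(\ref{eom}) become
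\begin{equation}\label{red}
\frac{d\ln z}{d\tau}=h,\qquad \frac{d\chi}{d\tau}=\bp-h\chi,\qquad \frac{d\bp}{d\tau}=-\nabla q-2h\bp,\qquad \frac{dh}{d\tau}=-2\bp^2-\chi\cdot\nabla q,
\end{equation}
with $h^2=\bp^2+2q$. Conservation of $I$ reads
\begin{equation}\label{Phi}
\frac{d\Phi}{d\tau}+wh\Phi=-c\,h\,\ell^j .
\end{equation}

Let ``ord'' denote the order of vanishing at $\chi=\bp=0$, and let $A_{(M)}$ and $B_{(M)}$ be the Taylor terms of total degree $M$. Define
\begin{equation}
M=\begin{cases}\min(\ord A,\ \ord B+1)&\mbox{if }R_0=0,\\ \min(\ord A,\ \ord B)&\mbox{if }R_0\ne0.\end{cases}
\end{equation}
The parts $A_n$ and $B_{n-1}$ are polynomials of degree at most $d$ in $\chi$, and they are not both zero. This gives the basic inequality
\begin{equation}\label{basic}
M\le n+d=w-n .
\end{equation}
If $c\ne0$, it implies $M\le3j-n<2j$. So the right side of (\ref{Phi}) never contributes at order $M$.

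In the next two subsections we show that
\begin{equation}\label{goal}
w=3n,\qquad \ord A\ge2n,\qquad \ord B\ge 2n .
\end{equation}

\subsection{$R_0=0$}

Here $\sigma_i>0$. Near the origin, on the branch $h>0$, both $h$ and $g=h+\frac12\chi\cdot\bp$ are comparable to $|(\chi,\bp)|$. From (\ref{red}) and $\chi\cdot\nabla q=2q+O(|\chi|^3)$ we find
\begin{equation}
\frac{dg}{d\tau}=-\frac32\left(\bp^2+\chi\cdot\nabla q+h\,\chi\cdot\bp\right)=-\frac32\,hg\,\big(1+O(g)\big).
\end{equation}

Fix a small $g_0>0$ and start from any point with $0<g=\epsilon<g_0$. Followed backwards in time, the solution reaches $g=g_0$, and we label the values there by a subscript 0. Since $d\ln z=-\frac23(1+O(g))\,d\ln g$, we have $\ln(z_0/z)=\frac23\ln\epsilon+O(1)$, uniformly in the starting point. Conservation of $I$, and of $J$ when $c\neq0$, gives
\begin{equation}
\Phi=(z_0/z)^w\left[\Phi_0+c\,\ell_0^{\,j}\ln(z_0/z)\right]=O\big(\epsilon^{2w/3}|\ln\epsilon|\big).
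\end{equation}
The lowest term of $\Phi$ is $A_{(M)}+(\bp^2+\sum\sigma_i\chi_i^2)^{1/2}B_{(M-1)}$, which does not vanish identically. Therefore
\begin{equation}\label{lower}
M\ge 2w/3 .
\end{equation}

Now count $h$ as a quantity of order one. The terms of order $M$ in (\ref{Phi}) show that $A_{(M)}$ and $B_{(M-1)}$ are both annihilated by $\bp\cdot\partial_\chi-\sum\sigma_i\chi_i\partial_{p_i}$. The part of highest degree in $\bp$ of each is then annihilated by $\bp\cdot\partial_\chi$. By Lemma 3(i), its total degree is at most twice its degree in $\bp$. Thus $M\le2n$, and $M\le 2n-1$ if $B_{(M-1)}\neq0$.

Combining this with (\ref{basic}) and (\ref{lower}), we obtain
\begin{equation}
w\ge M+n\ge\tfrac32M\ge w .
\end{equation}
Equality holds throughout. So $M=2n$, $w=3n$ and $B_{(M-1)}=0$, which proves (\ref{goal}).

\subsection{$R_0\neq0$}

We substitute $h=(\bp^2+2q)^{1/2}=H+O(|(\chi,\bp)|^2)$ in (\ref{Phi}). This is allowed for imaginary $H$ too, because (\ref{Phi}) is a polynomial identity modulo the constraint. The lowest term of $\Phi$ is $\varphi=A_{(M)}+HB_{(M)}$. It is nonzero, since $A$ and $B$ have opposite parity in $\bp$.

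In terms of ${\bf v}=\bp+H\chi/2$, the linear part of (\ref{red}) is
\begin{equation}
\frac{d\chi_i}{d\tau}=v_i-\frac32H\chi_i,\qquad \frac{dv_i}{d\tau}=\mu_i^2H^2\chi_i-\frac32Hv_i .
\end{equation}
At order $M$, Eq.~(\ref{Phi}) therefore becomes
\begin{equation}\label{eig}
(\cD_1+\cD_2)\varphi=-\kappa H\varphi,\qquad \cD_i=v_i\partial_{\chi_i}+\mu_i^2H^2\chi_i\partial_{v_i},\qquad \kappa=w-\tfrac32M .
\end{equation}
On polynomials of degree $M_i$ in $(\chi_i,v_i)$, the eigenvalues of $\cD_i/H$ are of the form $c_i\mu_i$, with $c_i$ an integer and $|c_i|\le M_i$. Hence $\kappa$ is an integer combination of $\mu_1$ and $\mu_2$. It also lies in $\frac12\mathbb Z$.

Let $b\le n$ be the degree of $\varphi$ in ${\bf v}$, and put $r=M-b$. Every term of $\varphi$ has degree at least $r$ in $\chi$. By (\ref{eig}), the part of degree $b$ in ${\bf v}$ is annihilated by ${\bf v}\cdot\partial_\chi$, so Lemma 3(i) gives $r\le b$. With $\nu=b-r=M-2r$, the inequality (\ref{basic}) yields
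\begin{equation}\label{kappa}
\kappa\ge n-\tfrac12M\ge\tfrac12\nu\ge0 .
\end{equation}
It is enough to show that $\kappa=0$. Indeed, (\ref{kappa}) then gives $M=2n$ and $w=3n$, which is (\ref{goal}).

I) In case (c), the rational number $\kappa$ vanishes by hypothesis.

II) In case (b), each $\mu_i$ is either imaginary or lies in $[0,1/2)$. If neither is real and positive, then $\kappa$ is both real and purely imaginary, so it vanishes. Otherwise we label them so that $0<\mu_1<1/2$ and $|{\rm Re}\,\mu_2|\le\mu_1$.

Take a nonzero component $\tilde\varphi$ of $\varphi$ that has degree $M_i$ in $(\chi_i,v_i)$ for $i=1,2$. It also satisfies (\ref{eig}). The variables $\xi_\pm=v_1\pm\mu_1H\chi_1$ obey $\cD_1\xi_\pm=\pm\mu_1H\xi_\pm$, and we expand
\begin{equation}
\tilde\varphi=\sum_l\xi_+^{\,l}\,\xi_-^{M_1-l}\,\vartheta_l(\chi_2,v_2).
\end{equation}
Each nonzero $\vartheta_l$ is an eigenvector of $\cD_2/H$, with eigenvalue $\lambda_l=-\kappa-\mu_1(2l-M_1)$. In particular $|\lambda_l|\le\mu_1M_2$, since $\lambda_l$ is real. The part of $\vartheta_l$ of highest degree in $v_2$ is annihilated by $v_2\partial_{\chi_2}$. Hence $\vartheta_l(0,v_2)=\alpha_lv_2^{M_2}$ with $\alpha_l\ne0$.

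Setting $\chi_2=0$, we see that $\sum_l\alpha_l\xi_+^l\xi_-^{M_1-l}$ is a nonzero polynomial divisible by $\chi_1^r\propto(\xi_+-\xi_-)^r$. So some index $l\ge r$ occurs in it. For this index,
\begin{equation}
\kappa=\mu_1(M_1-2l)-\lambda_l\le\mu_1(M-2r)=\mu_1\nu .
\end{equation}
Since $\mu_1<1/2$, comparison with (\ref{kappa}) forces $\nu=0$ and $\kappa=0$.

\subsection{$w=3n$}

We now draw the consequences of (\ref{goal}). First, $d=n$, and $c=0$ because $j<n$. The polynomial $B_{n-1}$ has total degree at most $2n-1$ in $(\chi,\bp)$, so it vanishes. The polynomial $A_n$ must be homogeneous of degree $n$ in $\chi$.

Return to the variables $z,\bx,\bP$. The equation $\cT I_n=0$ gives $DA_n=0$. By Lemma 3(i), we may normalize $I$ so that $I_n=J^n$. The next equation of the chain (\ref{chain}) is then
\begin{equation}\label{next}
DA_{n-2}+\bP^2\partial_zB_{n-3}=nJ^{n-1}\Gamma,\qquad DB_{n-3}+\partial_zA_{n-2}=0,
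\end{equation}
where $\Gamma=x_1\partial_{x_2}Q-x_2\partial_{x_1}Q$.

Suppose that $\Gamma\ne0$, and let $\Gamma_N$ be its lowest Taylor term in $\bx$, of degree $N$. Then $A_{n-2}$ and $B_{n-3}$ are not both zero. Let $r$ be the lowest degree in $\bx$ that occurs in either of them, and let $\hat A$ and $\hat B$ be their terms of that degree. We have $r\ge n+2$ by (\ref{goal}), and $r\le n+N$ by (\ref{next}).

The terms of degree $r-1$ in (\ref{next}) show that $D\hat B=0$, and that $D\hat A$ is either $0$ or $nJ^{n-1}\Gamma_N$. By Lemma 3(ii), applied at fixed $z$, we get $D\hat A=0$. But $r$ exceeds the degrees of $\hat A$ and $\hat B$ in $\bP$. So both vanish by Lemma 3(i), a contradiction.

Hence $\Gamma=0$, so $Q$ is rotation invariant and $J$ is conserved. The charge $I-J^n$ has degree less than $n$, and the induction proving $(*)$ is complete.

\subsection{Arbitrary $k$ and $\rho_i$}

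Let $I\ne0$ be a charge for the full potential $W$. Decompose it into weights by Lemma 2, and take a component whose weight has the largest real part. The operator $\cT+\cS_Q$ raises weights by 1, while the curvature and fluid terms raise them by less. This component is therefore a charge for $W=Q$. By $(*)$ it is a multiple of some $J^j$, with $j=0$ unless $Q$ is rotation invariant. We call $j$ the level of $I$.

If $Q$ is not invariant, the leading component is a constant. After subtracting it, nothing can remain. If $Q$ is invariant and the only fluid is radiation, then $W$ is invariant and $J$ is conserved. We can then subtract powers of $J$ of decreasing level until nothing remains.

In general, the charges of level at most $j$ form a space of dimension at most $j+1$. The level of a product is at most the sum of the levels. If two charges $I$ and $\tilde I$ were algebraically independent, the products $I^\alpha\tilde I^\beta$ with $0\le\alpha,\beta\le N$ would give $(N+1)^2$ linearly independent charges of level $O(N)$. This is impossible for large $N$. We have proved the following.

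\medskip\noindent{\bf Theorem 1.} {\it Let the theory (\ref{action}) have an admissible vacuum, and let $k$ be arbitrary.
\begin{enumerate}
\item If $U$ is not of the form (\ref{rot}), then every charge of any degree is constant, whatever fluids are present. This holds in particular if $m_1^2\ne m_2^2$.
\item If $U$ is of the form (\ref{rot}) and there is no fluid other than radiation, then the charges are exactly the polynomials in $J$.
\item In all cases, any two charges are algebraically dependent. The cosmological equations are therefore never Liouville integrable by polynomial charges.
\end{enumerate}}

\medskip
The surviving symmetry is a conditional one in the sense of Ref.~\cite{CDT}. In the axes (\ref{coords}) its generator is ${\bf X}=x_1\partial_{x_2}-x_2\partial_{x_1}$, and ${\bf X}a=a\psi$. In cosmic time, Eq.~(\ref{flatL}) reads $\cL=6a(\dot\bx^2-\dot z^2)-12W/a$, so that
\begin{equation}
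L_{\bf X}\cL=\psi E_\cL .
\end{equation}
This vanishes on the constraint surface, but not identically. Consequently, for a matter-free theory with an admissible vacuum, the strict condition $L_{\bf X}\cL=0$ used in Ref.~\cite{DA} has no nonzero solution.

There is no conflict with the relations obtained there, such as $f_R=a^2f/4k$. They involve $a$, so they restrict the trajectories and are not identities on configuration space.

\section{$f(R)$ cosmological models}
\label{s5}

Theorem 1 reduces the search for symmetries of all degrees to the single condition (\ref{rot}). We now solve it for two classes of theories, and then show that the mass bound is sharp.

\subsection{$\cF=G(\psi)f(R)-V(\psi)$}

This class, with $G>0$, contains the action (\ref{DAaction}). Suppose that (\ref{rot}) holds, and put $b=1+\psi^2$. Then
\begin{equation}
R=U_F=F\left[2y+\tfrac12(\sqrt F-s)y'\right]
\end{equation}
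is an analytic function of $F$ and $b$. Since $F=Gf'(R)$, the function $G$ is analytic in $b$, and
\begin{equation}\label{Rb}
R_b=-(G_b/G)\,FR_F .
\end{equation}

At $b=1$ we write $F=e^{2\theta}$, so that $s=\cosh\theta$, and we set $S=\sinh\theta$. Then
\begin{equation}
R_b=\tfrac14e^{\theta}(3y'+Sy''),\qquad FR_F=\tfrac12e^{2\theta}(Y+3Sy'),\qquad Y=4y+\tfrac12sy'+\tfrac12S^2y''.
\end{equation}
Let $\lambda$ be the value of $-2G_b/G$ at $b=1$. Equation (\ref{Rb}) becomes $3y'+Sy''=\lambda(s+S)(Y+3Sy')$. Its even and odd parts in $\theta$ are
\begin{equation}\label{evenodd}
3y'=\lambda(sY+3S^2y'),\qquad y''=\lambda(Y+3sy').
\end{equation}
Eliminating $Y$ gives $sy''=3(1+\lambda)y'$. Thus $y'=Cs^e$ with $e=3+3\lambda$. Here $C\neq0$, since a constant $y$ would make both masses vanish.

The second equation of (\ref{evenodd}) can be written as
\begin{equation}\label{second}
(2+\lambda)y''=\lambda\left(8y+7sy'+s^2y''\right).
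\end{equation}
Differentiating it once, we obtain
\begin{equation}
(2+\lambda)\,e(e-1)\,s^{e-2}=\lambda(e+3)(e+5)\,s^e .
\end{equation}
Both coefficients must vanish. The left one does so for $\lambda=-2,-1,-2/3$, and the right one for $\lambda=0,-2,-8/3$. Hence $\lambda=-2$ and $e=-3$. Equation (\ref{second}) then removes the integration constant in $y$. Since $y(1)=R_0/2$, we arrive at
\begin{equation}\label{Ustar}
y=\frac{R_0}{2s^2},\qquad U=\frac{2R_0F^3}{(F+1+\psi^2)^2},\qquad R_0\ne0 .
\end{equation}

To invert the Legendre transform, put $\zeta=F/(F+1+\psi^2)$. Then $R=U_F$ and $\cF=FU_F-U$ give
\begin{equation}
R=2R_0\zeta^2(3-2\zeta),\qquad \cF=(1+\psi^2)f_*(R),\qquad f_*=4R_0\zeta^3 .
\end{equation}
So $f_*$ solves the cubic equation $2(R+f_*)^3=27R_0f_*^2$. For $0<R/R_0<2$ it is
\begin{equation}\label{fstar}
f_*(R)=4R_0\left[\frac12+\sin\left(\frac13\arcsin\frac{R-R_0}{R_0}\right)\right]^3 .
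\end{equation}

Conversely, this theory belongs to the class and satisfies (\ref{rot}). Its Einstein-frame potential is $U/(12F^2)=\frac12H^2(1-\chi^2)$. Therefore $m_1^2=m_2^2=-H^2$ and $\mu_1=\mu_2=\sqrt{13}/2$, so its vacuum is admissible by (c).

Finally, we restore the normalization of the action and use $G=\phi^2$ and $\omega=\frac32(d\psi/d\phi)^2$. This gives the following result.

\medskip\noindent{\bf Theorem 2.} {\it Let the theory (\ref{DAaction}), written in the variable $\psi$, have an admissible vacuum. It can have a nonconstant charge, for some $k$ and some fluids, only if
\begin{equation}\label{model}
f(R)=\beta f_*(R)+\tfrac12m^2,\qquad \omega(\phi)=\frac{3\beta\,\phi^2}{2(\phi^2-\phi_0^2)},\qquad V(\phi)=\tfrac12m^2\phi^2,
\end{equation}
with constants $\beta>0$, $\phi_0\neq0$, $R_0\ne0$ and $m^2$. For these functions, for every $k$ and with no fluid other than radiation, the charges are exactly the polynomials in $J$.}

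\medskip
The constant $m^2$ cancels from the action. The vacuum of (\ref{model}) lies at the pole of $\omega$, which is a regular point in the variable $\psi$. It is an unstable de Sitter space for $R_0>0$, and an anti-de Sitter space for $R_0<0$.

It follows that the action (\ref{DAaction}) has no nonconstant charge if $\omega$ is finite at an admissible vacuum, or if it has a vacuum of type (a) or (b). For example, let $f(0)=0$, $f'(0)>0$ and $f''(0)>0$, and let $V$ have a nondegenerate minimum of value zero at some $\phi\neq0$. Then there is no symmetry of any degree, whatever $\omega>0$, $k$ and the fluids may be.

\subsection{$\cF_{RRR}=0$}

In this case $U$ is quadratic in $F$, so $U(F,0)/F^2=c_0+c_1/F+c_2/F^2$. Condition (\ref{rot}) makes this expression invariant under $F\to1/F$. Hence $c_1=c_2=0$ and $y$ is constant, which is incompatible with an admissible vacuum.

So no theory of this class with an admissible vacuum has a nonconstant charge. An example is the Higgs-Starobinsky model with one real field,
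\begin{equation}
\cF=(M_*^2+\xi\psi^2)R+\alpha R^2-\lambda(\psi^2-v^2)^2,
\end{equation}
with $\alpha>0$, $\lambda>0$, $v\ne0$ and $M_*^2+\xi v^2>0$. Its vacuum at $R=0$, $\psi=v$ is of type (a).

\subsection{$m_2^2=2H^2$}

Consider a conformally coupled field, $\cF=f(R)-\psi^2R-\lambda\psi^4$, and a vacuum with $\psi=0$ and $R_0f'(R_0)=2f(R_0)$. The case $f\propto R^2$, $k=0$ was integrated in Ref.~\cite{IV}. Equation (\ref{mass}) gives $m_2^2=2H^2$, while $m_1^2=\frac13(f'/f''-R_0)$ can be made as large as we wish.

Here $U=Rf'-f+\lambda\psi^4$, and $R$ is determined by $f'(R)=F+\psi^2=(z+x_1)/(z-x_1)$. The variable $x_2$ therefore decouples in $W$, and
\begin{equation}
I=\tfrac12P_2^2+\tfrac12kx_2^2+\tfrac1{12}\lambda x_2^4
\end{equation}
is a charge for every $f$ and $k$. It is not a polynomial in $J$. Thus the strict inequalities in (a) and (b) cannot be relaxed.

\section{Conclusions}
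\label{s6}

We have solved the Noether symmetry condition in every degree for $f(R)$ scalar-tensor cosmologies with an admissible vacuum. The functions in the action and the spatial curvature were otherwise arbitrary. Charges of degree two or higher never single out new models in this class: a symmetry requires the Einstein-frame potential to be rotation invariant about the vacuum, and at most one independent charge exists. For the action of Ref.~\cite{DA}, this selects the single family (\ref{model}). In particular, that action cannot have both a symmetry and a Minkowski or de Sitter vacuum with $m_i^2>2H^2$.

Our results do not cover theories without an admissible vacuum. These include theories whose vacua have a massless mode, such as the line of Minkowski vacua that arises for $V=0$ and $f(0)=0$, and theories with resonant light masses. We have also not treated $\omega\le0$, or charges that depend explicitly on time or are not polynomial in the velocities.

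\end{document}
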